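# The positivity domain and the orthogonality measure of the Koornwinder polynomials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Stokman found a positive, partly discrete orthogonality measure for the Koornwinder polynomials when $0<t<1$ and the other four parameters lie in a certain domain. We give an explicit orthogonality formula in every rank $n$, for generic complex parameters with $|t|<q^{-1/n}$. For $|t|>1$ it has new components, indexed by strings and Young diagrams. We then give necessary and sufficient conditions on generic parameters for a positive orthogonality measure to exist. Positivity always forces $-1<t<q^{-1/n}$, and every positive orthogonality measure is given by our formula or by a limit of it.

## 1. Background

Fix $0<q<1$ and $n\ge2$. The other parameters are $t$ and $\mathbf t=(t_0,t_1,t_2,t_3)$. Put
$$A=t_0t_1t_2t_3,\qquad (x)_\infty=\prod_{j\ge0}(1-xq^j).$$
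Repeated arguments and signs $\pm$ denote a product over all choices or, inside a sum, a sum over all choices. Let $W=S_n\ltimes\{\pm1\}^n$, let $\mathcal A=\mathbb C[z_1^{\pm1},\dots,z_n^{\pm1}]^W$, and let $T$ be the unit circle. Integrals are taken against $\prod dz_i/(2\pi i z_i)$.

For $|t|,|t_r|<1$ and $f\in\mathcal A$, put
$$I(f)=\frac1{2^nn!}\int_{T^n}f\Delta,\qquad
\Delta=\frac{(q)_\infty^n}{(t)_\infty^n}\prod_i\frac{(z_i^{\pm2})_\infty}{\prod_r(t_rz_i^{\pm1})_\infty}\prod_{i<j}\frac{(z_i^{\pm1}z_j^{\pm1})_\infty}{(tz_i^{\pm1}z_j^{\pm1})_\infty}.$$
We use three published results, all stated in [St1, §2].

**(K1)** (Koornwinder [K].) There is an operator $D$ on $\mathcal A$ that is triangular, for the dominance order, in the basis of orbit sums $m_\lambda$. Its entries are polynomial in $(t,\mathbf t)$, and its diagonal entries are
$$\varepsilon_\lambda=\sum_j t^{j-1}(q^{-\lambda_j}-1)(1-Aq^{\lambda_j-1}t^{2n-2j}).$$
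Its monic eigenfunctions are the Koornwinder polynomials $P_\lambda$. Their coefficients are real rational functions of $(t,\mathbf t)$, symmetric in $\mathbf t$, and $I(P_\lambda P_\mu)=0$ for $\lambda\ne\mu$.

**(K2)** (Gustafson [G].)
$$I(1)=G:=\prod_{i=1}^n\frac{(At^{2n-i-1})_\infty}{(t^i)_\infty\prod_{r<s}(t_rt_st^{i-1})_\infty}.$$

**(K3)** (van Diejen [vD], Sahi [Sa].) We have $I(P_\lambda^2)/G=h_\lambda:=H_\lambda/H_0$, where $y_i=q^{\lambda_i}t^{n-i}$ and
$$H_\lambda=\prod_i\frac{(Ay_i^2/q,\,Ay_i^2)_\infty}{(Ay_i/q,\,qy_i)_\infty\prod_{r<s}(t_rt_sy_i)_\infty}\prod_{i<j}\Phi(Ay_iy_j)\,\Phi(qy_i/y_j),\qquad \Phi(x)=\frac{(x/q,\,x)_\infty}{(tx/q,\,x/t)_\infty}.$$

Thus $\mathcal L(f):=I(f)/G$ is the coefficient of $P_0=1$ in $f$. It is rational in $(t,\mathbf t)$, so $I(f)=G\mathcal L(f)$ is meromorphic on $\mathbb C^5$.

If all $P_\lambda$ are regular at a parameter point, so are $\mathcal L$ and all $h_\lambda$. Conversely, if $\mathcal L$ is regular and no $h_\lambda$ vanishes, then all $P_\lambda$ are regular, because
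$$P_\lambda=m_\lambda-\sum_{\mu<\lambda}h_\mu^{-1}\mathcal L(m_\lambda P_\mu)P_\mu.\tag{1}$$

Call $(t,\mathbf t)$ *real* if $t\in\mathbb R$ and the multiset $\mathbf t$ is closed under conjugation. Call it *positive* if moreover all $P_\lambda$ are regular there and all $h_\lambda>0$.

The algebra $\mathcal A$ is freely generated by the elementary symmetric functions of the $z_i+z_i^{-1}$. These take real values exactly when the multiset $\{z_i^{\pm1}\}$ is closed under conjugation, and they identify this *real locus*, modulo $W$, with $\mathbb R^n$. An *orthogonality measure* is a probability measure on the real locus for which the $P_\lambda$ are orthogonal with positive norms. It represents $\mathcal L$, so for real parameters it can exist only at a positive point.

### Previous results

* Stokman [St1] found the orthogonality measure for real parameters with $0<t<1$ and $t_rt_s\notin[1,\infty)$ for all $r<s$. A Hecke algebra treatment of the orthogonality relations is in [St2]. I know of no explicit measure for this family when $t>1$, and of no determination of its positivity domain.
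* For affine Hecke algebras, which correspond to $q=0$, the regime $t>1$ is governed by the residue calculus of Heckman and Opdam [HO, O, OS].
* For $q>0$ and reduced root systems, Cherednik [C] and Cherednik–Hicks [CH] express the continuation to $|t|>1$ as a finite sum of integrals over residual subtori. They give the final formulas for $A_1$ and $A_2$. They note that in general the calculation is involved even in the first interval beyond $t=1$.
* In type $A$, Dunkl [Du] obtained a sharp positivity range for an algebraically defined form, with a bound analogous to our $q^{-1/n}$.

Some ideas below have precedents. Strings and Pfaffians occur in the conjectural half-space residue expansion of Borodin, Bufetov and Corwin [BBC]. Our Young diagrams are analogues of the type $B$ residual points of [HO], and of the boundary bound states found by Bethe ansatz in [DKLT]. The uniform shape of the densities was suggested by the geometric viewpoint of [KO]. The proofs use none of these works.

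## 2. New results

A *string* of length $m$ and centre $w$ is the list $wt^{(m-1)/2},wt^{(m-3)/2},\dots,wt^{-(m-1)/2}$.

Let $Y$ be a Young diagram with Frobenius coordinates $(\alpha_1>\dots>\alpha_d\ge0\mid\beta_1>\dots>\beta_d\ge0)$, and put $\alpha_{d+1}=-1$. The *points* of $Y$ at base $b$ are the $bt^{j-i}$, for $(i,j)\in Y$. Equivalently, they are the union of the hooks $\{bt^{-\beta_i},\dots,bt^{\alpha_i}\}$.

For $|t|>1$, call $Y$ *admissible at $b$* if
$$|b^2t^{\alpha_i-\beta_i}|>1\quad(1\le i\le d),\tag{A1}$$
$$|b^2t^{\alpha_{i+1}-\beta_i}|<1\quad(1\le i\le d,\ \beta_i>0).\tag{A2}$$
For $|t|<1$, call $Y$ admissible if it has at most one row and all its points have modulus $>1$.

A *tower on $a$* is a sequence $Y_0,Y_1,\dots$ of diagrams, almost all empty. The diagram $Y_k$ is placed at the base $b_k$ defined by
$$b_0=a,\qquad b_{k+1}=qt^{\ell_k}b_k,$$
where $\ell_k$ is the length of the first row of $Y_k$.

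A *stratum* $\sigma$ consists of one tower on each $t_r$, with $N\le n$ boxes in total, and a partition $\kappa=(\kappa_1,\dots,\kappa_c)$ of $n-N$. When $|t|<1$ we require all $\kappa_i=1$. The stratum is admissible if all its diagrams are.

Let $z_\sigma(w)$ be the list of all points of the towers, together with strings of lengths $\kappa_i$ and centres $w_i$. Put $\gamma_\kappa=\prod_m2^{c_m}c_m!$, where $c_m$ is the number of parts of $\kappa$ equal to $m$.

For a formal sum of monomials in the symbols $q,t^{1/2},t_r,w_i$, define
$$E\Big[\sum_v n_vv\Big]=\prod_{v\ne1}(1-v)^{-n_v}.$$
Like terms are collected, and the formal monomial $1$ is discarded, before numbers are substituted. With $1/(1-q)=\sum_{j\ge0} q^j$, put
$$\chi(z)=\frac1{1-q}\Big((t-1)\Big(n+\sum_{i<j}z_i^{\pm1}z_j^{\pm1}\Big)-\sum_iz_i^{\pm2}+\sum_{r,i}t_rz_i^{\pm1}\Big),\qquad \Delta_\sigma(w)=E[\chi(z_\sigma(w))].$$
For independent variables $z_i$ we have $E[\chi(z)]=\Delta$. As another example, a single string of length $n=2$ has
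$$\Delta_\sigma(w)=\frac{(q,\,t^{-1},\,w^{\pm2},\,t^{-1}w^{\pm2})_\infty}{(t,t^2)_\infty\prod_r(t_rt^{\pm1/2}w^{\pm1})_\infty}.$$

The *walls* are the sets $|t_r^2q^{2k}t^s|=1$, with integers $k\ge0$ and $|s|\le2n$. A *chamber* is a connected component of their complement in $\{0<|t|<q^{-1/n},\ |t|\neq1\}\times\mathbb C^4$. The set of admissible strata is finite, and is constant on each chamber.

**Theorem 1.** *On every chamber, and for all $f\in\mathcal A$, the following identity of meromorphic functions holds:*
$$I(f)=\sum_{\sigma\ \mathrm{admissible}}\frac1{\gamma_\kappa}\int_{T^c}f(z_\sigma(w))\,\Delta_\sigma(w).\tag{2}$$
*In particular, for $f=P_\lambda P_\mu$ the right side equals $\delta_{\lambda\mu}Gh_\lambda$. Each term is holomorphic wherever none of the $w$-independent factors $1-v$ of $\Delta_\sigma$ vanishes.*

The choice of $t^{1/2}$ is immaterial, since a sign change is absorbed by $w_i\mapsto-w_i$ for even $\kappa_i$.

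Call a real point *generic* if $q,t,t_0,\dots,t_3$ are nonzero and multiplicatively independent. Almost every real point is generic. A generic point has $|t|\ne1$ and lies on no wall. Put
$$Q(y)=\prod_{r<s}(1-t_rt_sy),\qquad \phi(x)=\frac{(1-tx/q)(1-x/t)}{(1-x/q)(1-x)},\qquad \psi(y)=\frac{(1-Ay/q)\,Q(y)}{(1-Ay^2/q)(1-qAy^2)}.$$

**Theorem 2.**

(a) *A generic real point is positive if and only if the following hold:*

* (P1) $-1<t<q^{-1/n}$;
* (P2) $\phi(Aq^mt^e)>0$ for $m\ge1$ and $1\le e\le2n-3$;
* (P3) $\psi(q^mt^u)>0$ for $m\ge1$ and $0\le u\le n-1$;
* (P4) $\dfrac{(1-At^{u-1})\,Q(t^u)}{(1-At^{2u-1})(1-qAt^{2u})}>0$ for $0\le u\le n-1$.

(b) *At such a point every admissible stratum lies in the real locus, and $\Delta_\sigma/G\ge0$ on $T^c$. So (2), divided by $G$, is an orthogonality measure.*

(c) *At every positive point, generic or not, (P1) holds and all nearby generic real points are positive. The orthogonality measure exists, is unique, and is the weak limit of the measures in (b).*

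Since $\phi(0)=\psi(0)=1$, only finitely many inequalities need checking at any given point. If $t>0$ and $A\max(1,t)^{2n-2}<1$, then (P2)–(P4) reduce to $Q(q^mt^u)>0$ for $m\ge0$ and $0\le u<n$.

The domain is larger than Stokman's even for $0<t<1$. For example, when $q,t\le1/3$ it contains the generic real points near $\mathbf t=(2,\frac65,\frac35,0)$.

The last theorem is the direct extension of Stokman's theorem to $t>1$. It has no genericity hypothesis.

**Theorem 3.** *Let $(t,\mathbf t)$ be real, with $1<t<q^{-1/n}$ and $t_rt_st^{n-1}\notin[1,\infty)$ for all $r<s$. Then $(t,\mathbf t)$ is positive. Its orthogonality measure is (2) divided by $G$, with the strata and densities taken at $(t,\rho\mathbf t)$ in the limit $\rho\uparrow1$. Each $\Delta_\sigma/G$ converges boundedly almost everywhere to a nonnegative function.*

**Example.** Take $n=2$, $t=4$, $\mathbf t=(3,0,0,0)$ and let $q\to0$. There are five admissible strata. Direct evaluation gives the following masses, which sum to $1$.

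| $z_\sigma(w)$ | $(w_1,w_2)$ | $(2w,w/2)$ | $(3,w)$ | $(3,12)$ | $(3,3/4)$ |
|---|---|---|---|---|---|
| $5184\times$ mass | $1$ | $63$ | $80$ | $5005$ | $35$ |

The second and fifth strata have no analogue for $t<1$.

We do not treat the complex functional for $|t|\ge q^{-1/n}$. Nor do we treat finite systems such as the $q$-Racah polynomials, where some $h_\lambda$ vanish.

## 3. Singularities of the densities

Write $\tau=|t|$, and assume $0<\tau<q^{-1/n}$ and $\tau\neq1$. *Weakly admissible* means admissible with non-strict inequalities.

**Lemma 4.** *Let $\tau>1$, and consider a weakly admissible tower with $N\le n$ boxes.*

1. *Every point of $Y_k$ has modulus at least $\tau^{-(|Y_k|-1)/2}$.*
2. *If $Y_k$ has at least two rows, then $|b_k|\tau^{\ell_k}\le\tau^{|Y_k|}$.*
3. *If $|b_k|\tau^{\ell_k}\le\tau^{|Y_k|+n-N}$, then $Y_j=\emptyset$ for all $j>k$.*

*In particular, only the last nonempty diagram can have more than one row. Also, a nonempty tower on $a$ has $|a|^2\tau^{n-1}\ge1$.*

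*Proof.* Condition (A1) gives $|b_kt^{-\beta_i}|^2\ge\tau^{-\alpha_i-\beta_i}$, which proves part 1.

If $\beta_1\ge1$, then (A2) gives $|b_k|^2\le\tau^{\beta_1+1}\le\tau^{2\beta_1}$. Since $\beta_1+\ell_k\le|Y_k|$, part 2 follows.

For part 3, the first nonempty $Y_j$ with $j>k$ would have $|b_j|\le q\tau^{|Y_k|+n-N}<\tau^{-|Y_j|}$. This contradicts part 1. ∎

Put $[m]=t^{(m-1)/2}+\dots+t^{-(m-1)/2}$. Let $Z_r$ be the sum of the points of the tower on $t_r$, and let $Z_r^*$ be the sum of their inverses. The $w$-dependent part of $(1-q)\chi(z_\sigma(w))$ is
$$\sum_{i<j}(t-1)[\kappa_i][\kappa_j]w_i^{\pm1}w_j^{\pm1}+\sum_id_{\kappa_i}w_i^{\pm2}+\sum_{i,r}[\kappa_i]w_i^{\pm1}\big(t_r+(t-1)(Z_r+Z_r^*)\big).\tag{3}$$
Here $d_m=\sum_{s<s'}t^{s+s'+1}-\sum_{s\le s'}t^{s+s'}$, where $s,s'$ run over the exponents in $[m]$.

The constant term of $(t-1)[m][m']$ is $-\delta_{mm'}$, and that of $d_m$ is $-1$. The other monomials $q^jt^s$ arising from the first two sums have modulus different from $1$. For $\tau>1$ this is because $|s|\le n$; for $\tau<1$ it is because $s\in\{0,1\}$ and $j\ge0$. Hence:

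> **(H)** The first two sums in (3) contribute a factor that is holomorphic near $T^c$. It is divisible by each $(1-w_i^2)(1-w_i^{-2})$, and it vanishes on $w_i=w_j^{\pm1}$ whenever $\kappa_i=\kappa_j$.

For the third sum, fix a weakly admissible tower on $a=t_r$ with $N$ boxes, and write $Z,Z^*$ for $Z_r,Z_r^*$. Fix a string of length $m\le n-N$ with centre $w$.

Let $\zeta=aq^kt^{s/2}$, with $k,s\in\mathbb Z$, be a monomial whose value has modulus $1$. Let $e_+$ and $e_-$ be the coefficients of $\zeta/w$ and $w/\zeta$ in $\chi$. These monomials contribute
$$(1-\zeta/w)^{-e_+}(1-w/\zeta)^{-e_-},\tag{4}$$
a pole of order $e=e_++e_-$. The same factor also occurs with $w$ replaced by $w^{-1}$.

**Lemma 5.** *Let $\tau>1$. If $k<0$ or $s\not\equiv m-1\pmod 2$, then $e_\pm=0$. Otherwise, write the string at $w=\zeta$ as $\{b_kt^{-\beta},\dots,b_kt^{\alpha}\}$, so that $\alpha+\beta+1=m$. Let $Y_k=(\alpha_i\mid\beta_i)$ and $J=[-\beta,\alpha]$. Then*
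$$e_+=1_J(0)+\sum_{i\le d}\big(1_J(\alpha_i+1)-1_J(-\beta_i)\big),\qquad e_-=\sum_{i\le d}\big(1_J(-\beta_i-1)-1_J(\alpha_i)\big).\tag{5}$$
*Moreover $e\le1$, with equality exactly in the following cases:*

* (I) $\alpha,\beta\ge0$, $\alpha\notin\{\alpha_i\}$ and $\beta\notin\{\beta_i\}$;
* (II) $\alpha=-1$, $d\ge1$ and $\beta_d=0$.

*If $e=1$, then $Y_j=\emptyset$ for $j>k$, and no other $\zeta$ has $e=1$ for this tower and string.*

*Proof.* The parity assertion is clear. The number $e_-$ is the coefficient of $\zeta^{-1}$ in $[m](t-1)Z^*\sum_jq^j$. By Lemma 4(1), the terms with $j\ge1$ have modulus at most $q\tau^{(m+N)/2}<1$. So only $j=0$, and hence only $Y_k$, contributes. Telescoping along each hook gives the formula for $e_-$. It also follows that $e_-=0$ when $k<0$.

Let $U_k$ be the part of $(a+(t-1)Z)/(1-q)$ of degree $k$ in $q$; it vanishes for $k<0$. Then $e_+$ is the coefficient of $\zeta$ in $[m]U_k$. If $Y_0,\dots,Y_{k-1}$ each have at most one row, induction on $k$ gives
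$$U_k=b_k\Big(1+\sum_i(t^{\alpha_i+1}-t^{-\beta_i})\Big),$$
and the formula for $e_+$ follows.

If instead some $Y_j$ with $j<k$ has several rows, then all later diagrams are empty and $U_k=q^{k-j}U_j$. By Lemma 4(2), all monomials of $[m]U_k$ and of $[m]b_k$ have modulus at most $q\tau^{N+(m-1)/2}<1$. So both sides of the formula for $e_+$ vanish. This proves (5).

Adding the two formulas gives
$$e=1_J(0)+\sum_{i\le d}\big(1_{\alpha_i=-\beta-1}-1_{\alpha_i=\alpha}+1_{\beta_i=-\alpha-1}-1_{\beta_i=\beta}\big).$$
Since $|b_k^2t^{\alpha-\beta}|=1$, weak admissibility of $Y_k$ reads
$$\alpha_i-\beta_i\ge\alpha-\beta,\qquad \alpha_{i+1}-\beta_i\le\alpha-\beta\quad\text{if }\beta_i>0.\tag{6}$$

If $\alpha_i=-\beta-1$, then $\alpha_i<\alpha$ and $\beta_i>\beta$, which contradicts (6).

If $\beta_i=-\alpha-1$, then $\alpha_{i+1}\ge\alpha$ and $\beta_i<\beta$. So (6) forces $\beta_i=0$, and hence $i=d$ and $\alpha=-1$. In that case $\beta=m>0$, and (6) gives $\beta_j>\beta$ for $j<d$. This yields the classification.

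Finally, suppose $e=1$. Then $\alpha\ge-1$, so $|b_k|\le\tau^{(m+1)/2}\le\tau^{n-N}$. By Lemma 4(3), all later diagrams are empty. A pole at a level $j>k$ would therefore be of type (I), which requires $|b_j|\ge\tau^{-(m-1)/2}$. But $|b_j|\le q\tau^{(m+1)/2+N}<\tau^{-(m-1)/2}$. So at most one level has a pole, and at that level $|\zeta|=1$ determines $s$. ∎

For $\tau<1$ the situation is simpler. Telescoping gives
$$\frac{a+(t-1)Z}{1-q}=\sum_{k\ge0}b_kt^{\ell_k}.\tag{7}$$
All monomials of $(t-1)Z^*/(1-q)$ have modulus $<1$, except for a term $-z^{-1}$ coming from a point $z$ with $|z|=1$.

In both cases, then, a monomial from the third sum in (3) can have modulus $1$ on $T^c$ only if $|t_rq^kt^{s/2}|=1$ with $k\ge0$. The exponents that occur satisfy $|s|\le2n$, so this happens only on a wall. Together with (H), this shows that each term of (2) is meromorphic on its chamber. It also proves the last assertion of Theorem 1.

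## 4. Crossing $|t|=1$

There are two *initial chambers*, in which all $t_r$ are small and all admissible towers are empty. In the one with $|t|<1$, formula (2) is the definition of $I$. We now prove (2) in the one with $|t|>1$.

Write $\Delta=\Delta_0R$, where
$$\Delta_0=(1-t)^{-n}\prod_i(1-z_i^{\pm2})\prod_{i<j}\frac{1-z_i^{\pm1}z_j^{\pm1}}{1-tz_i^{\pm1}z_j^{\pm1}}.$$
The function $R$ is holomorphic when $|z_i|$ and $|t|$ are near $1$ and $\mathbf t$ is near $0$.

Put $\Omega=\{\pm1,\dots,\pm n\}$ and $u_{\pm i}=z_i^{\pm1}$. For an edge $\epsilon=\{i,j\}\subset\Omega$, put $x_\epsilon=u_iu_j$. Schur's identity states that
$$\operatorname{Pf}\Big(\frac{y_i-y_j}{y_i+y_j}\Big)=\prod_{i<j}\frac{y_i-y_j}{y_i+y_j}.$$
Applying it with $y_i=(1+t^{1/2}u_i)/(1-t^{1/2}u_i)$ gives, up to an overall sign,
$$\Delta_0=t^{-n(n-1)}\prod_{i=1}^n(z_i-z_i^{-1})\cdot\operatorname{Pf}\Big(\frac{u_i-u_j}{1-tu_iu_j}\Big)_{i,j\in\Omega}.$$
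Therefore
$$\Delta_0=\sum_M\frac{g_M}{\prod_{\epsilon\in M}(1-tx_\epsilon)},\tag{8}$$
where $M$ runs over the perfect matchings of $\Omega$, and each $g_M$ is a Laurent polynomial in $t$ and $z$.

After identifying $i$ with $-i$, a perfect matching becomes a union of cycles on $\{1,\dots,n\}$, with loops allowed. Call a partial matching $S$ *acyclic* if it becomes a union of paths. For such $S$, the equations $tx_\epsilon=1$ ($\epsilon\in S$) say that each path is a string, after inverting suitable variables. Let $T_S$ be the set of solutions whose centres all lie on $T$, with its Haar probability measure.

**Lemma 6.** *Let $g$ be a Laurent monomial in $z$. The integral $\int_{T^n}g\prod_{\epsilon\in M}(1-tx_\epsilon)^{-1}$, taken for $|t|<1$, is a rational function of $t$. For $|t|>1$ this rational function equals*
$$\sum_{S\subset M\ \mathrm{acyclic}}\int_{T_S}g\prod_{\epsilon\in M\setminus S}(1-tx_\epsilon)^{-1}.$$

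*Proof.* Both sides factor over the cycles of $M$, so consider one cycle, of length $l$. After inverting and relabelling variables, its edges are $x_i=z_i/z_{i+1}$, for $i\in\mathbb Z/l$.

If $g$ has nonzero total degree, both sides vanish by rotation invariance. Otherwise $g=\prod x_i^{-\nu_i}$, normalised so that $\min\nu_i=0$. Put $|\nu|=\sum\nu_i$. For $|t|<1$, geometric expansion gives
$$\sum_{k\ge0}t^{|\nu|+lk}=\frac{t^{|\nu|}}{1-t^l}.\tag{9}$$

Now let $|t|>1$ and $S\subsetneq\mathbb Z/l$. For $i\notin S$, the variable $z_i$ is the top of a string and $z_{i+1}$ is the bottom of a string. So $|tx_i|>1$ on $T_S$, and $(1-tx_i)^{-1}=-\sum_{j<0}(tx_i)^j$.

The integral of $\prod_i(tx_i)^{j_i}$ over $T_S$ vanishes unless all $j_i$ with $i\notin S$ have a common value $k$. In that case it equals $t^{lk}$. Hence the term of $S$ is
$$\sum_{k\in\mathbb Z}t^{|\nu|+lk}\prod_{i\notin S}\big(-1_{\nu_i+k<0}\big).$$
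Summing the product over all proper subsets $S$ gives $\prod_i(1-1_{\nu_i+k<0})-1=-1_{k<0}$. The total is $-\sum_{k<0}t^{|\nu|+lk}$, which equals the right side of (9). ∎

Expand $fRg_M$ as a Laurent series in $z$. Its coefficients decay exponentially, uniformly for $|t|$ near $1$ and $\mathbf t$ near $0$. The exponent $|\nu|$ in (9) grows at most linearly in the exponents of the monomial $g$. So the termwise integrated series is holomorphic near $(t_*,\mathbf 0)$, for any $t_*\in T$ that is not a root of unity. Summed over $M$, it continues $2^nn!\,I(f)$. For $|t|$ close to $1$, the tori $T_S$ lie in the domain of convergence of the Laurent series, so Lemma 6 applies termwise.

Fix an acyclic $S$. No factor $1-tx_\epsilon$ with $\epsilon\notin S$ vanishes identically on $T_S$. So, by (8), the sum of the integrands over all $M\supset S$ is the restriction to $T_S$ of $f\Delta\prod_{\epsilon\in S}(1-tx_\epsilon)$.

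The only nontrivial monomials of $\chi(z)$ that become $1$ on $T_S$ are the $tx_\epsilon$ with $\epsilon\in S$. Hence this restriction is $f\Delta_\sigma$, where $\sigma$ has empty towers and $\kappa$ lists the sizes of the paths.

Finally, $W$ acts transitively on the acyclic matchings of type $\kappa$, with stabiliser of order $\gamma_\kappa$. So there are $2^nn!/\gamma_\kappa$ of them. This proves (2) on an open subset of the initial chamber with $|t|>1$, and hence on the whole chamber.

## 5. Crossing the walls: proof of Theorem 1

A chamber is open and is invariant under rotation of each coordinate. So it contains a point with $t>0$, with $\log t/\log q$ irrational, and with $\arg t_0,\dots,\arg t_3,2\pi$ linearly independent over $\mathbb Q$.

We reach this point from an initial chamber by increasing the $|t_r|$ one at a time. Each crossing point $p$ lies on exactly one wall, and no nontrivial monomial in $q,t,t_r$ equals $1$ at $p$. It suffices to show that the sums (2) on the two sides of the wall continue to the same holomorphic function near $p$.

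Write the wall as $|\zeta|=1$, where $\zeta=aq^kt^{s/2}$ and $a=t_r$. By §3, for a stratum that is weakly admissible at $p$, the only singularities of $\Delta_\sigma$ near $T^c$ are $w_i=\zeta^{\pm1}$. Note that $\zeta(p)\ne\pm1$.

Let $\Gamma^-$ be $T$ indented so as to enclose $\zeta(p)$ and not $\zeta(p)^{-1}$. Let $\Gamma^+$ have the opposite indentations. Replacing $T$ by $\Gamma^-$ continues the sum from the side $|\zeta|<1$ to a neighbourhood of $p$. Replacing $T$ by $\Gamma^+$ does the same from the side $|\zeta|>1$.

**The residue rule.** Move the $c_m$ centres of the strings of length $m$ from $\Gamma^-$ to $\Gamma^+$. Their poles are at most simple, and by inversion symmetry the poles at $\zeta$ and $\zeta^{-1}$ contribute equally. By (H), after one residue has been taken, the other centres of length $m$ have no pole left. The correction is therefore $2c_m$ times a single residue at $w=\zeta$. Note that $2c_m/\gamma_\kappa=1/\gamma_{\kappa\setminus m}$.

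The only monomials that become $1$ at $w=\zeta$ are $(\zeta/w)^{\pm1}$. When $e=1$, the residue of (4) against $dw/w$ is $(-1)^{e_-}$. Hence:

> Each stratum with a pole produces one extra term. It is $(-1)^{e_-}$ times the term of the form (2) in which one string of length $m$ has been fixed at $w=\zeta$.

**The case $t<1$.** Here $m=1$. By (7), a tower that is admissible for $|\zeta|<1$ has a pole exactly when $b_kt^{\ell_k}=\zeta$. Then $e_-=0$ and all later diagrams are empty. The residue appends the point $\zeta$ to the row $Y_k$. This produces exactly once each stratum that is admissible for $|\zeta|>1$ but not for $|\zeta|<1$. No stratum loses admissibility, so the two sums agree.

**The case $t>1$.** We move the contours one string length at a time. At $p$, equality in (A1) or (A2) can occur only in the diagram $Y_k$ on $a$, and then the monomial concerned is $\zeta^2$.

Call a stratum *$m$-admissible* if it is weakly admissible at $p$ and

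* equality in (A1) occurs only when $\alpha_i+\beta_i+1\le m$;
* equality in (A2) occurs only when $\alpha_{i+1}+\beta_i+1>m$.

Let $I_m$ be the sum (2) over the $m$-admissible strata, with the centres of strings of length $\le m$ on $\Gamma^+$ and the others on $\Gamma^-$. The two continuations are $I_0$ and $I_n$. We show that $I_{m-1}=I_m$.

If $s\not\equiv m-1\pmod2$, there are no poles and no stratum changes status. Otherwise define $(\alpha,\beta)$ as in Lemma 5; this pair depends on the tower only through $Y_0,\dots,Y_{k-1}$. Encode $Y_k$ by the word
$$\alpha_1\,\beta_1\,\alpha_2\,\beta_2\cdots\alpha_d\,\beta_d\,\alpha_{d+1}.$$
The conditions (6) concern adjacent letters. In passing from $m-1$ to $m$, a stratum can change status in two mutually exclusive ways, provided its other conditions hold:

* it is *gained* if $(\alpha_i,\beta_i)=(\alpha,\beta)$ for some $i$;
* it is *lost* if $(\alpha_{i+1},\beta_i)=(\alpha,\beta)$ for some $i$.

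In either case $Y_k$ has several rows, or else $\beta=0$ and $|b_k|\le1$. So all later diagrams are empty, by Lemma 4. The same is true of strata with a pole, by Lemma 5. We therefore only need to compare the diagrams $Y_k$.

Take an $(m-1)$-admissible stratum with a pole of type (I). Fixing the string adjoins $\alpha$ to $\{\alpha_i\}$ and $\beta$ to $\{\beta_i\}$. Put
$$u=\#\{i:\alpha_i>\alpha\},\qquad v=\#\{i:\beta_i>\beta\}.$$
By (6), $\beta_i>\beta$ implies $\alpha_i>\alpha$, and $\alpha_{i+1}>\alpha$ implies $\beta_i>\beta$. So $u-v\in\{0,1\}$. By (5), $e_-=u-v$.

* If $u=v$, the pair $\alpha\beta$ is inserted just before $\alpha_{u+1}$. The result is a gained stratum, and the sign is $+$.
* If $u=v+1$, the pair $\beta\alpha$ is inserted just after $\alpha_u$. The result is a lost stratum with $\alpha\ge0$, and the sign is $-$.

For a pole of type (II), fixing the string replaces $\beta_d=0$ by $\beta$. We saw that $\beta_j>\beta$ for $j<d$, so (5) gives $e_-=1$. The result is a lost stratum with $\alpha=-1$, and the sign is $-$.

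In these three operations, every adjacency that is created or destroyed, other than the pair $(\alpha,\beta)$ itself, satisfies (6) strictly. This follows from the ordering of the letters alone:

* in the first operation, from $\beta_u>\beta$ (when $u\ge1$) and $\alpha_{u+1}<\alpha$;
* in the second, from $\alpha_u>\alpha$ and $\beta_u<\beta$;
* in the third, from $\alpha_d>\alpha$ and $\beta>0$.

So the operations do produce gained and lost strata as stated. They can also be reversed on every gained or lost stratum, by deleting the pair or by resetting $\beta_d$ to $0$, and adding a string of length $m$.

Thus the residues add each gained stratum once and cancel each lost stratum once. Hence $I_{m-1}=I_m$, and Theorem 1 is proved. ∎

## 6. Proof of Theorem 2

Suppose $\lambda^+$ is obtained from $\lambda$ by adding a box in row $i$. Put $m=\lambda_i$, $u=n-i$ and $y=y_i=q^mt^u$. Since $\Phi(qx)/\Phi(x)=\phi(x)$, (K3) gives
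$$\frac{h_{\lambda^+}}{h_\lambda}=\Big[\psi(y)\prod_{j\ne i}\phi(Ayy_j)\Big]\cdot\Big[\frac{1-qy}{(1-Ay^2)^2}\prod_{j>i}\phi(qy/y_j)\prod_{j<i}\phi(y_j/y)^{-1}\Big].\tag{10}$$

**(a)** Suppose all $h_\lambda>0$ at a generic real point. Let $2\le l\le n$ and $d\ge0$. Take $i=n-l+1$ and $\lambda=((2M)^{i-1},M+d,M^{l-1})$, and let $M\to\infty$. Then (10) tends to
$$\frac{(1-q^dt^l)(1-q^{d+1})}{(1-q^dt)(1-q^{d+1}t^{l-1})}.$$
This is nonzero by genericity, so it is positive. The case $l=2$, $d=0$ gives $-1<t<1/q$. The cases $d=1$ then give $qt^l<1$, by induction on $l$. So (P1) holds.

Now assume (P1). Each $\phi$ in the second bracket of (10) has the form
$$\phi(q^{d+1}t^e)=\frac{(1-q^dt^{e+1})(1-q^{d+1}t^{e-1})}{(1-q^dt^e)(1-q^{d+1}t^e)},\qquad d\ge0,\quad 1\le e\le n-1.$$
This is positive, so the second bracket is positive.

For $m\ge1$, the first bracket is a product of expressions from (P2) and one from (P3). For $m=0$, the factors with $j<i$ come from (P2), and $\psi(t^u)\prod_{j>i}\phi(At^{u+n-j})$ telescopes to the expression in (P4). So, given (P1) and (P2), all $h_\lambda$ are positive if and only if (P3) and (P4) hold.

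To see that (P2) is necessary, fix $j<i$ and $m'\ge1$. Apply (10) to
$$(M^{j-1},m',1^{i-j-1},0,\dots,0)\quad\text{and}\quad(M^j,1^{i-j-1},0,\dots,0),$$
with $M$ large. The quotient of the two first brackets has the sign of $\phi(Aq^{m'}t^{2n-i-j})$. The exponent $2n-i-j$ takes every value from $1$ to $2n-3$.

Finally, at a generic point satisfying (P1), $G$ is finite and nonzero, so $\mathcal L$ is regular by Theorem 1. By (1), all $P_\lambda$ are regular. This proves (a).

**(b)** We first show that a nonreal parameter carries only the empty tower. Let $t_1=\bar t_0\notin\mathbb R$. Put $\xi=t_0t_1>0$ and $\eta=t_2t_3\in\mathbb R$, so that $A=\xi\eta$. For the relevant real $y$, $Q(y)$ has the sign of $(1-\xi y)(1-\eta y)$.

We claim that $\xi,\eta<1$. By (P4), $(1-\xi)(1-\eta)(1-qA)>0$.

* If $\xi,\eta>1$, then $1<A<1/q$, and so $\psi(q)<0$.
* If $\xi>1>\eta$, then $qA>1$ and $\xi>A$. Choose $m\ge1$ with $Aq^{2m+1}<1<Aq^{2m-1}$. Then $Aq^{m-1}>1$ and $\xi q^m>1>\eta q^m$, so $\psi(q^m)<0$.
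* The case $\eta>1>\xi$ is symmetric.

Each case contradicts (P3), which proves the claim.

For $t>1$ we show by induction that $\xi t^u,\eta t^u<1$ for $u\le n-1$. Assume this for $u-1$. Then $At^{2u-2}<1$, so $qAt^{2u}<1$. By (P2) and (P3), the quantity
$$\psi(qt^u)\prod_{e=u}^{2u-1}\phi(Aqt^e)=\frac{(1-At^{2u})(1-qAt^{u-1})\,Q(qt^u)}{(1-qAt^{2u-1})(1-qAt^{2u})(1-q^3At^{2u})}$$
is positive. It has the sign of $1-At^{2u}$, so $At^{2u}<1$. Now (P4) gives $(1-\xi t^u)(1-\eta t^u)>0$. The two factors cannot both be negative, since $At^{2u}<1$. This completes the induction.

Thus $|t_0|^2\max(1,t)^{n-1}<1$. So the tower on $t_0$ is empty, by Lemma 4 if $t>1$ and by definition if $|t|<1$.

All points of all towers are therefore real. A string with centre on $T$, together with its inverses, is closed under conjugation. So (2), divided by $G$, defines a complex measure $\omega$ on a compact subset of the real locus $\mathbb R^n$. For every real polynomial $f$ we have $\int f^2\,d\omega=\mathcal L(f^2)\ge0$. By the Weierstrass theorem, $\omega$ is positive.

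For almost every $w$, the orbit $Wz_\sigma(w)$ determines $\sigma$, and determines $w$ up to the symmetries of $\Delta_\sigma$. Indeed, its nonreal coordinates determine the strings. Its real coordinates determine the towers, by multiplicative independence and because a diagram is determined by its contents. So there is no cancellation between or within the terms of $\omega$, and each $\Delta_\sigma/G$ is nonnegative.

**(c)** Let $p$ be a positive point. By (10), all $h_\lambda$ are products of integer powers of binomials $1-q^jv$. Here $j\ge-1$, and $v$ belongs to a fixed finite set of monomials in $(t,\mathbf t)$ with nonnegative exponents.

The zero sets of these binomials form a locally finite family. Choose a ball around $p$ that meets only those irreducible components which pass through $p$. Since $h_\lambda$ is regular and nonzero at $p$, it has no zero or pole in this ball.

The real parameter set is a finite union of real linear subspaces, so its intersection with a small ball around $p$ is connected. Hence all $h_\lambda>0$ there. By the proof of (a), the generic real points near $p$ are positive and satisfy (P1). It follows that $p$ satisfies (P1) too.

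The measures at these generic points have uniformly bounded supports. Their moments converge to those of $\mathcal L$ at $p$, so they converge weakly to a measure representing $\mathcal L$. A compactly supported measure on $\mathbb R^n$ is determined by its moments, which gives uniqueness. ∎

## 7. Proof of Theorem 3

**Positivity.** If $A>0$, the four parameters split into two pairs with positive products. So the hypothesis gives $At^{2n-2}<1$ in all cases. It also gives $Q(y)>0$ for $0\le y\le t^{n-1}$. Hence (10), telescoped as in §6 when $m=0$, shows that all $h_\lambda>0$.

By (K1), $\varepsilon_\mu>0$ for $\mu\ne0$. Since
$$\mathcal L(m_\lambda)=\prod_{0<\mu\le\lambda}(1-D/\varepsilon_\mu)\,m_\lambda,$$
the functional $\mathcal L$ is regular. By (1), the point is positive. Also, $G$ is finite and nonzero. All of this holds equally at $(t,\rho\mathbf t)$ for $0<\rho\le1$.

**The formula for $\rho<1$.** For $\rho<1$ close to $1$, the points $(t,\rho\mathbf t)$ lie in a single chamber. For an admissible $\sigma$, write $\Delta_\sigma=C_\sigma F_\sigma(w)$, where $C_\sigma$ collects the $w$-independent factors $1-v$.

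We claim that none of these factors vanishes identically in $\rho$. Only monomials $v$ of total degree $0$ in $\mathbf t$ need checking. They are of two kinds.

* The first kind is $v=q^jt^s$ with $(j,s)\ne(0,0)$. The $t$-exponents of a nonempty tower with $N$ boxes fill an interval of at most $N$ integers containing $0$, and strings have length at most $n$. Hence $|s|\le n$, and so $v\ne1$.
* The second kind is $v=q^jt_r/z$, $q^jz'/z$ or $q^jtz'/z$, with $j\ge0$. Here $z$ belongs to the tower on $t_{r'}$, $z'$ belongs to the tower on $t_r$, and $r\ne r'$.

For the second kind, Lemma 4 gives $|t_{r'}|^2t^{n-1}\ge1$, so $t_{r'}$ is real. If $v=1$, then $t_r$ is real and has the same sign. Thus $t_rt_{r'}t^{n-1}<1$, which forces the tower on $t_r$ to be empty. So $v=q^jt_r/z$. But (A1) gives $|z|^{-1}\le|t_{r'}|t^{n-1}$, whence $|v|<1$. This contradiction proves the claim.

Therefore $C_\sigma$ is meromorphic in $\rho$, and none of its factors vanishes for $\rho<1$ close to $1$. At these points (2) holds, and its terms are continuous in all the parameters. By Theorem 2(b) and (c), each $\Delta_\sigma/G$ is nonnegative there.

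**The limit $\rho\uparrow1$.** At $\rho=1$ the strata are weakly admissible, so Lemma 5 applies. A parameter $t_r$ can contribute a factor (4) only if $|t_r|^2t^{n-1}\ge1$. Such parameters are real, and there is at most one of each sign.

Along the segment, the corresponding monomials $\zeta$ equal $\rho$ or $-\rho$. On $T$, the factor (4) times its image under $w\mapsto w^{-1}$ equals $\zeta^{2e_-}|1-\zeta w|^{-2e}$. By Lemma 5, for each tower and string at most one $\zeta$ has $e>0$, and then $e=1$.

Using (H), the possibly singular part of $F_\sigma$ in each variable $w$ is therefore bounded by a constant times
$$\frac{|1-w^2|^2}{|1-\rho^2w^2|^2}\le4.$$
So $F_\sigma$ converges boundedly almost everywhere, and its limit is nonzero almost everywhere.

For $f=1$, the terms of (2) divided by $G$ are nonnegative and sum to $1$. Hence $|C_\sigma/G|\int_{T^c}|F_\sigma|\le\gamma_\kappa$, and $C_\sigma$ stays bounded as $\rho\uparrow1$. Being meromorphic in $\rho$, it has a finite limit. Dominated convergence in (2), together with the regularity of $\mathcal L$, completes the proof. ∎
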